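# Exact tunneling amplitudes of the relativistic Schrödinger/Salpeter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the one-dimensional Salpeter equation for a rectangular barrier, a problem previously treated numerically. In the tunneling regime the scattering states and amplitudes are given by a series that converges geometrically for every barrier width. We prove that the tunneling probability decreases strictly with the height and with the width, which rules out Klein tunneling. Up to an explicit factor, this extends to barriers of arbitrary shape with sufficiently steep edges. When the barrier is higher than the total energy, tunneling departs from the non-relativistic pattern. The probability falls off with the width $L$ as $L^{-3}e^{-2mL}$, and it stays positive for an infinitely high barrier.

## I. Introduction

A spinless particle of mass $m>0$ whose kinetic energy keeps its relativistic square-root form obeys the relativistic Schrödinger, or Salpeter, equation
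$$i\partial_t\psi=(\omega+V)\psi,\qquad \omega=\sqrt{p^2+m^2},\tag{1}$$
where $\hbar=c=1$. Since $\omega$ is nonlocal, a barrier cannot be treated by matching plane waves at its edges. Daem and Matzkin [1] therefore diagonalized a discretized version of Eq. (1). They observed no Klein tunneling and concluded that the dynamics resembles non-relativistic tunneling. They closed by asking for analytical approximations to the transmission amplitude in terms of the barrier parameters.

Analytical solutions are known for $\delta$ potentials [2,3] and for a single infinite wall [4,5]. For a linear potential, Shoji [6] has given a geometric explanation of the absence of Klein tunneling. For massless fractional Laplacians of order between 1 and 2, Sibatov and Alisultanov [7] recently found numerically that a rectangular barrier keeps transmitting as its height grows. The stationary form of Eq. (1) also governs oblique waves on deep water. That literature contains Wiener–Hopf solutions for semi-infinite obstacles [8], and short-wave asymptotics [9] and numerical schemes [10] for a finite dock.

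In this paper we answer the question of Ref. [1] with an exact formula. The Wiener–Hopf reduction of a strip problem to an integral equation on a branch cut is classical [11]. What is new, to our knowledge, is a form of that equation with a positive kernel whose iteration converges at every width, together with the bounds and comparison results derived here. Sec. II reduces Eq. (1) to a problem on the support of the barrier. Sec. III gives the exact amplitude, Eq. (17), its bounds and monotonicity, the extension to other shapes, and the limits of high and wide barriers. We discuss wavepackets in Sec. IV and conclude in Sec. V.

## II. Salpeter equation at fixed energy

### A. Free case

Fix an energy $E>m$ and put $k=\sqrt{E^2-m^2}$. For $s\ge m$ we write $\sigma=\sqrt{s^2-m^2}$, so that $\sigma^2+E^2=s^2+k^2$. The function $\Omega(z)=\sqrt{m^2-z^2}$ has positive real part in the plane cut along the real half-lines $|z|\ge m$. It satisfies $\Omega(ip)=\omega(p)$ and $\Omega(s\pm i0)=\mp i\sigma$.

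Cauchy's formula for $1/(\Omega+E)$ shows that $g=(\omega+E)^{-1}$ is convolution with the positive kernel
$$g(x)=\frac1\pi\int_m^\infty\frac{\sigma\,e^{-s|x|}}{s^2+k^2}\,ds.\tag{2}$$
We also use the standard representation [12]
$$(\omega-m)f(x)=\mathrm{P}\!\!\int[f(x)-f(y)]\,j(x-y)\,dy,\qquad j(x)=\frac1\pi\int_m^\infty\sigma e^{-s|x|}ds>0.\tag{3}$$

### B. Reduced equation for a potential barrier

Let $V\ge0$ be bounded and vanish outside $I=[-b,b]$. We seek tempered, locally square-integrable solutions of
$$(\omega+V-E)\psi=0.\tag{4}$$
Applying $\omega+E$ and setting $\phi=\psi+gV\psi$ gives
$$-\phi''-k^2\phi+2EU\phi=0,\qquad U\phi=V\psi,\qquad U=V-V(\omega+E+V)^{-1}V.\tag{5}$$
Conversely, each solution $\phi$ yields a solution $\psi=\phi-gU\phi$ of Eq. (4).

The operator $U$ is bounded, real and symmetric, and it acts within $I$. Outside $I$, therefore, $\phi$ is exactly a sum of plane waves and $\psi-\phi$ decays exponentially. The amplitudes are defined by $\phi=e^{ikx}+a_Re^{-ikx}$ for $x<-b$ and $\phi=a_Te^{ikx}$ for $x>b$. The transmission probability is $T=|a_T|^2$.

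Since $g$ is symmetric, solutions for two potentials $V$ and $\tilde V$ satisfy
$$\big[\phi'\tilde\phi-\phi\tilde\phi'\big]_{-b}^{b}=2E\int_I(V-\tilde V)\,\psi\tilde\psi\,dx.\tag{6}$$
The choice $\tilde V=V$, $\tilde\psi=\psi^*$ gives conservation of flux. A solution with no incoming wave thus has no outgoing wave, so the amplitudes are unique.

Completing the square shows that
$$\langle\phi,U\phi\rangle=\min_w\Big[\int V|\phi-w|^2+\langle w,(\omega+E)w\rangle\Big]\ \ge\ \int\frac{(E+m)V}{E+m+V}\,|\phi|^2,\tag{7}$$
where the inequality uses $\omega\ge m$.

Suppose now that the barrier has a classically forbidden core and edges of width $d\ge0$. That is, $V\ge V_0>E-m$ for $|x|\le L/2$, and $b=L/2+d$. Define
$$\eta=(E+m)\sqrt{\frac{V_0-E+m}{V_0+E+m}},\qquad \alpha=\arctan\Big(\frac\eta k\tanh\frac{\eta L}2\Big)-kd.\tag{8}$$
We assume $\alpha>0$, which is automatic when $d=0$.

By Eq. (7), $2EU\ge k^2+\eta^2$ on the core, in the sense of quadratic forms. Let $\chi>0$ be the $C^1$ function equal to $\cosh\eta x$ on the core and proportional to $\cos[\alpha+k(b-|x|)]$ on the edges. An integration by parts gives
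$$Q_V(\phi):=\int_I(|\phi'|^2-k^2|\phi|^2)+2E\langle\phi,U\phi\rangle\ \ge\int_I\chi^2|(\phi/\chi)'|^2+k\tan\alpha\,\big(|\phi(-b)|^2+|\phi(b)|^2\big).\tag{9}$$
Thus $Q_V$ is coercive on $H^1(I)$, and Eq. (5) has a unique solution with prescribed outward derivatives $\xi=(-\phi'(-b),\phi'(b))$.

The boundary values of this solution are $N\xi$, where $N$ is a real symmetric $2\times2$ matrix. Since $\xi\cdot N\xi=Q_V(\phi)$, we have $0<kN\le\cot\alpha$. The scattering matrix referred to the endpoints is $1-2(1-ikN)^{-1}$. Hence
$$T=\frac{4k^2N_{12}^2}{\det(1+k^2N^2)},\qquad 1\le\det(1+k^2N^2)\le\frac1{\sin^4\alpha}.\tag{10}$$

## III. Tunneling amplitudes

### A. General remarks

Take $V=V_0>0$ for $|x|<\ell=L/2$ and $V=0$ elsewhere, and put $W=E-V_0$. Tunneling corresponds to $W<m$. We leave out the single threshold value $W=m$. An exponential mode inside the barrier requires $\Omega(z)=W$, which is impossible for $W<0$. We therefore define
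$$\kappa=\begin{cases}m,&W\le0,\\ \sqrt{m^2-W^2},&0<W<m,\\ -i\sqrt{W^2-m^2},&W>m.\end{cases}\tag{11}$$
We use Wiener–Hopf factors of the kind that appear in the single-wall problem [4,5]:
$$h_\mu(z)=\exp\Big[\frac1\pi\int_m^\infty\arctan\Big(\frac\mu\sigma\Big)\frac{ds}{s+z}\Big],\qquad J(z)=(z+\kappa)\frac{h_E(z)}{h_W(z)}.\tag{12}$$
The function $J$ is analytic off $(-\infty,-m]$, and $J(z)/z\to1$ as $z\to\infty$ with $\operatorname{Re}z\ge0$.

For $\mu\ge0$, Cauchy's formula for $\log(1+\mu/\Omega)$ gives $h_\mu(z)h_\mu(-z)=1+\mu/\Omega(z)$. We also have $h_{-\mu}=1/h_\mu$, and $\kappa^2-z^2=\Omega^2-W^2$ when $W>0$. For either sign of $W$ it follows that
$$J(z)J(-z)=(\Omega+E)(\Omega-W).\tag{13}$$

This identity displays the singularities of $1/J(-z)$. There is a cut $[m,\infty)$, with at worst an inverse square root at its end, and for $W>0$ there is a simple pole at $\kappa$. The function decays like $1/z$ in all directions, so Cauchy's formula gives
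$$\frac1{J(z)}=\int\frac{d\lambda(s)}{s+z},\tag{14}$$
$$d\lambda(s)=\frac{V_0\,\sigma J(s)}{\pi(\sigma^2+W^2)(s^2+k^2)}\,\mathbf 1_{s>m}\,ds+\mathbf 1_{W>0}\,\frac{WJ(\kappa)}{\kappa(E+W)}\,\delta_\kappa.\tag{15}$$
The total mass of $\lambda$ is 1. In the tunneling regime $\lambda$ is positive and supported in $[\kappa,\infty)$. In that case Eq. (14) shows that $J(s)$ increases and $J(s)/s$ decreases for $s>0$.

### B. Exact solution for the rectangular barrier

For $\epsilon=\pm1$, let $Y_\epsilon$ solve
$$Y_\epsilon=1-\epsilon KY_\epsilon,\qquad (Kf)(z)=\int\frac{f(s)\,d\nu(s)}{s+z},\qquad d\nu=e^{-sL}J(s)\,d\lambda(s),\tag{16}$$
and put $Z=Y_+Y_-$. We will show that
$$\boxed{\ \tau=2k\int\frac{Z(s)\,d\nu(s)}{s^2+k^2},\qquad a_T=-\frac{i\tau\,e^{-ikL}J(ik)}{J(-ik)Z(-ik)},\qquad T=\frac{\tau^2}{1+\tau^2}.\ }\tag{17}$$

*Convergence.* Let $W<m$. By Eq. (14), $K$ has norm at most $e^{-\kappa L}$ with respect to $\|f\|=\sup_{s\ge\kappa}|J(s)f(s)|$. It also maps every polynomially bounded function to one of finite norm. So Eq. (16) has a unique polynomially bounded solution. Using $J(s)\le J(\kappa)s/\kappa$, we find for $z\ge\kappa$ and $n\ge1$
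$$Y_\epsilon=\sum_{n\ge0}(-\epsilon)^nK^n1,\qquad 0<K^n1(z)\le C_L\,e^{-(n-1)\kappa L}\frac{J(\kappa)}{J(z)},\qquad C_L=\sup_{s\ge\kappa}\frac s\kappa e^{-sL}.\tag{18}$$
The series converges for every $L>0$, and $C_L=e^{-\kappa L}$ when $\kappa L\ge1$. Eq. (16) then extends $Y_\epsilon$ to complex $z$.

*Scattering states.* Define a function $\psi_\epsilon$ of parity $\epsilon$ by
$$\psi_\epsilon(x)=\int Y_\epsilon(s)\big[e^{-s(\ell-x)}+\epsilon e^{-s(\ell+x)}\big]d\lambda(s)\qquad(|x|<\ell),$$
$$\int_0^\infty e^{-zy}\psi_\epsilon(\ell+y)\,dy=P(z):=\frac{J(z)Y_\epsilon(z)}{z^2+k^2}\qquad(\operatorname{Re}z>0).\tag{19}$$
The product $JY_\epsilon$ is analytic for $\operatorname{Re}z>-m$, because any pole of $Y_\epsilon$ at $-\kappa$ is cancelled by the zero of $J$. Also $P=O(1/z)$ for large $z$ with $\operatorname{Re}z\ge0$. Subtracting the poles at $\pm ik$ and applying the Paley–Wiener theorem shows that $\psi_\epsilon$ is well defined. Up to a square-integrable term,
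$$\psi_\epsilon(\ell+y)=\frac{J(ik)Y_\epsilon(ik)e^{iky}-J(-ik)Y_\epsilon(-ik)e^{-iky}}{2ik}.\tag{20}$$

To verify Eq. (4), put $z=ip$. The interior part of $\psi_\epsilon$ has Fourier transform $e^{-z\ell}C(z)+\epsilon e^{z\ell}C(-z)$, where
$$C(z)=\int\frac{Y_\epsilon(s)\,d\lambda(s)}{s-z}-\epsilon\int\frac{e^{-sL}Y_\epsilon(s)\,d\lambda(s)}{s+z}=\frac{Y_\epsilon(z)}{J(-z)}.\tag{21}$$
To obtain the last equality, multiply Eq. (16) by $1/J(-z)=\int d\lambda(s')/(s'-z)$ and use
$$\frac1{(s+z)(s'-z)}=\frac1{s+s'}\Big[\frac1{s+z}+\frac1{s'-z}\Big].\tag{22}$$
The two resulting inner integrals are evaluated by Eqs. (14) and (16).

Now let $F=e^{-z\ell}J(z)Y_\epsilon(z)+\epsilon e^{z\ell}J(-z)Y_\epsilon(-z)$. By Eq. (13), multiplying the interior transform by $\omega-W$ gives $F/(\omega+E)$. The exterior transform is the boundary value of $e^{-z\ell}P(z)+\epsilon e^{z\ell}P(-z)$. Since $z^2+k^2=E^2-\omega^2$, multiplying it by $\omega-E$ removes its poles and gives $-F/(\omega+E)$. The two contributions cancel, which is Eq. (4).

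*Amplitudes.* Multiply the equations for $Y_+(z)$ and $Y_-(-z)$ and use Eq. (22) in the same way. This gives
$$Y_+(z)Y_-(-z)=1+2z\int\frac{Z(s)\,d\nu(s)}{s^2-z^2},\qquad\text{so that}\qquad Y_+(\pm ik)Y_-(\mp ik)=1\pm i\tau.\tag{23}$$
If $Y_\epsilon(-ik)$ vanished, flux conservation would force $Y_\epsilon(ik)=0$. This is impossible, since the two products in Eq. (23) add up to 2.

The ratio of outgoing to incoming amplitude in Eq. (20) is $r_\epsilon=-J(ik)Y_\epsilon(ik)/[J(-ik)Y_\epsilon(-ik)]$. Combining the two parities gives $a_T=e^{-ikL}(r_+-r_-)/2$ and $a_R=e^{-ikL}(r_++r_-)/2$. Eq. (23) then yields the stated $a_T$, together with $a_T=i\tau a_R$. Since $|r_\pm|=1$, $\tau$ is real, and Eq. (17) follows.

As a check, the non-relativistic choice $J=z+\kappa$, $\lambda=\delta_\kappa$ gives the textbook value $\tau=2k\kappa/[(k^2+\kappa^2)\sinh\kappa L]$.

*Energies above the barrier.* For $W>m$ the measure $\nu$ is complex, and only the construction of $Y_\epsilon$ changes. Put $H=h_E/h_W$ and $\rho=V_0\sigma H/[\pi(s^2+k^2)]>0$. Eqs. (14) and (15) give $1/H(z)=1-\int\rho\,ds/(s+z)$. Hence, for $z>0$,
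$$\int_m^\infty\frac{\rho\,ds}{s(s+z)}=\frac1z\Big[\frac1{H(z)}-\frac1{H(0)}\Big]\le\frac1{zH(z)}.$$
The continuous part of $\nu$ has modulus $e^{-sL}H\rho\,ds$. The corresponding part of $K$ therefore has norm at most $e^{-mL}$ with respect to $\sup_{s\ge m}|sH(s)f(s)|$, and it can be inverted by a geometric series.

The atom at $\kappa$ leaves one scalar linear equation for $Y_\epsilon(\kappa)$. Its coefficient is analytic in $L$ and equals $1+\epsilon e^{-\kappa L}H(\kappa)/H(-\kappa)+o(1)$ for large $L$, so it has only isolated zeros. Apart from these isolated widths, Eq. (17) also holds above the barrier.

### C. Dependence on the width and the height

From now on $W<m$. We will show that **$T$ is strictly decreasing in $L$ and in $V_0$**, and that
$$\tau\ge\tau_0\quad\text{for all }L,\qquad\qquad \tau\le\frac{\tau_0}{(1-e^{-2\kappa L})^2}\quad\text{for }\kappa L\ge1,\tag{24}$$
where $\tau_0=2k\int d\nu/(s^2+k^2)$. Explicitly,
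$$\tau_0=\mathbf 1_{W>0}\,\frac{2kWJ(\kappa)^2e^{-\kappa L}}{\kappa V_0(E+W)^2}+\frac{2kV_0}{\pi}\int_m^\infty\frac{\sigma J(s)^2e^{-sL}\,ds}{(\sigma^2+W^2)(s^2+k^2)^2}.\tag{25}$$
For $\kappa L\ge3$, this single integral gives $\tau$ to within 0.5%.

*Width.* The series (18) also converges for complex $L$ near the positive axis, so $Y_\epsilon$ is analytic in $L$. Put $c_\epsilon=\int Y_\epsilon\,d\nu$, so that $K[sY_\epsilon](z)=c_\epsilon-zKY_\epsilon(z)$. Differentiating Eq. (16) gives
$$(1+\epsilon K)\,\partial_LY_\epsilon=\epsilon c_\epsilon+z(Y_\epsilon-1).$$
Direct substitution and uniqueness show that
$$\partial_LY_\epsilon=\frac z2(Y_\epsilon-Y_{-\epsilon})+\frac\epsilon2(c_++c_-)Y_\epsilon,\qquad\text{and hence}\qquad\partial_LZ=-\frac z2(Y_+-Y_-)^2.\tag{26}$$
Identities like Eqs. (23) and (26) are familiar for kernels $1/(s+s')$ from the sinh-Gordon theory [13].

For $s\ge\kappa$, $Z(s)$ thus decreases with $L$, and it tends to 1 by Eq. (18). So $Z(s)\ge1$, which gives $\tau\ge\tau_0$. Since $d\nu$ also decreases with $L$, Eq. (17) gives $\partial_L\tau<0$. Finally, for $\kappa L\ge1$, Eq. (18) gives
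$$Z=\Big(\sum_nK^{2n}1\Big)^2-\Big(\sum_nK^{2n+1}1\Big)^2\le(1-e^{-2\kappa L})^{-2}.$$
This proves Eq. (24).

*Height.* Let $\delta_\epsilon=\arg[J(ik)Y_\epsilon(ik)]$. By Eq. (23), $\delta_+-\delta_-=\arctan\tau$ modulo $2\pi$. Eqs. (23) and (26) give $\partial_L\delta_\epsilon=\frac k2(1-|Y_\epsilon(ik)|^{-2})$. The inequality $\partial_L\tau<0$ therefore implies
$$|Y_+(ik)|<|Y_-(ik)|.\tag{27}$$

Next we show that $|\psi_-|\le\psi_+$ inside the barrier. Both functions are smooth there and continuous up to the edges. Letting $z\to i\infty$ in Eq. (21) gives $\psi_\epsilon(\ell)=1$. So $v=\psi_+\pm\psi_-$ is nonnegative at both edges. Applying $\omega+E$ to Eq. (4) gives, in the interior,
$$-v''+[(E+m)V_0-k^2]\,v+(\omega-m)(Vv)=0.$$
The bracket is positive because $V_0>E-m$. At a negative interior minimum of $v$, the first term would be nonpositive. The second would be negative, and so would the third by Eq. (3). Hence $v\ge0$.

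The solution $u_\epsilon=k\psi_\epsilon/|J(ik)Y_\epsilon(ik)|$ has asymptotic form $\sin[k(x-\ell)+\delta_\epsilon]$. By Sec. II B it depends smoothly on $V_0$, up to a sign. Eq. (6) for two neighboring heights gives $\partial_{V_0}\delta_\epsilon=-(E/k)\int_{-\ell}^\ell u_\epsilon^2\,dx$. Using Eq. (27) and $|\psi_-|\le\psi_+$, we conclude that
$$\partial_{V_0}\arctan\tau=-\frac Ek\int_{-\ell}^{\ell}(u_+^2-u_-^2)\,dx<0.\tag{28}$$

### D. Barriers of arbitrary shape

Let $V\le\tilde V$ be bounded barriers that satisfy the assumptions of Sec. II B with the same $V_0$, $L$ and $d$, and with $\alpha>0$. They need not be symmetric or continuous. We will show that
$$T[\tilde V]\le\frac{T[V]}{\sin^4\alpha}.\tag{29}$$
Raising the barrier, however much, thus increases the transmission by at most a fixed factor.

The key step is that the solutions with outward derivatives $\xi=(1,0)$ or $(0,1)$ have $\psi\ge0$ on $I$. Assume first that $V\ge0$ is smooth, that it has compact support in $(-b,b)$, and that $Q_V$ is coercive. Keeping $g$ and $\xi$ fixed, consider the family of problems
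$$\phi''+\beta\phi=2Ef,\qquad f=\gamma V\psi,\qquad \psi=\phi-gf.$$
First raise $\gamma$ from 0 to 1 at $\beta=-m^2$, and then raise $\beta$ to $k^2$. The associated form is coercive along this path, so $\psi$ varies continuously in $C(I)$. It is smooth because $g$ gains one derivative.

At the start of the path $\psi$ is a positive hyperbolic cosine. If strict positivity fails, there is a first point on the path at which $\psi\ge0$ and $\psi(x_0)=0$ for some $x_0\in I$. At that point $f\ge0$, and there are three cases.

1. Suppose $f\not\equiv0$ and $x_0$ is interior. Then $f(x_0)=0$. Using Eq. (2) and $(e^{-s|\cdot|}*f)''=s^2e^{-s|\cdot|}*f-2sf$, we get
$$\psi''(x_0)=-\frac1\pi\int_m^\infty ds\,\frac{\sigma(s^2+\beta)}{s^2+k^2}\int e^{-s|x_0-y|}f(y)\,dy<0.$$
This is impossible at a minimum.
2. Suppose $f\not\equiv0$ and $x_0$ is an endpoint. The outward derivative of $\phi$ is nonnegative, and that of $gf$ is negative. So $\psi$ has a positive outward derivative, which is again impossible at a minimum.
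3. Suppose $f\equiv0$. Then $\psi=\phi$ solves $\phi''+\beta\phi=0$ and has a double zero at $x_0$. It therefore vanishes identically, which contradicts $\xi\ne0$.

Positivity thus holds along the whole path. A general $V$ is the almost-everywhere limit of uniformly bounded, nonnegative, smooth $V_n$ with compact support in $(-b,b)$. Then $U_n\to U$ strongly, and so in norm as maps from $H^1(I)$ to $L^2(I)$. The forms are eventually coercive and the solutions converge, so $\psi\ge0$ in the limit.

Now apply Eq. (6) with $\xi=(1,0)$ for $V$ and $\xi=(0,1)$ for $\tilde V$:
$$N_{12}-\tilde N_{12}=2E\int_I(\tilde V-V)\,\psi\tilde\psi\,dx\ge0.$$
Moreover $\tilde N_{12}=(\tilde\psi+g\tilde V\tilde\psi)(-b)\ge0$. Eq. (10) then gives $T[\tilde V]\le4k^2N_{12}^2\le T[V]/\sin^4\alpha$, which is Eq. (29).

### E. The high and wide barrier cases ($V_0\to\infty$, $L\to\infty$)

For $\mu\ge0$ put $\Phi_\mu(z)=\sqrt{z+m}\,h_\mu(z)$, so that $J=\Phi_E\Phi_{|W|}$ when $W\le0$. From Eq. (12) and $\Phi_\mu(0)^2=m+\mu$, we obtain for $z>0$
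$$\frac{\Phi_\mu(z)^2}{m+\mu}=\exp\Big[\frac2\pi\int_m^\infty\arctan\Big(\frac\sigma\mu\Big)\Big(\frac1s-\frac1{s+z}\Big)ds\Big]\in\Big[1,\,1+\frac zm\Big].\tag{30}$$
This ratio tends to 1 as $\mu\to\infty$. As $V_0\to\infty$, the measure $\nu$ therefore tends to
$$d\nu_\infty=\frac{\sigma\,\Phi_E(s)^2e^{-sL}}{\pi(s^2+k^2)}\,ds.\tag{31}$$
The bound in Eq. (18) is uniform in $V_0\ge E$, so dominated convergence applies to the series. Hence $T$ decreases to a limit $T_\infty(L)=\tau_\infty^2/(1+\tau_\infty^2)$, with $\tau_\infty$ computed from $\nu_\infty$ by Eqs. (16) and (17). Eqs. (24) and (30) give
$$\tau_\infty\ge\frac{2k(E+m)}\pi\int_m^\infty\frac{\sigma e^{-sL}\,ds}{(s^2+k^2)^2}>0.\tag{32}$$
**An infinitely high barrier is therefore not opaque.**

As $L\to\infty$, Eq. (24) gives $\tau/\tau_0\to1$, and $T\simeq\tau^2$. Watson's lemma applied to Eq. (25) yields three regimes:
$$\tau\simeq\begin{cases}\dfrac{2kWJ(\kappa)^2}{\kappa V_0(E+W)^2}\,e^{-\kappa L},&E-m<V_0<E,\\[3mm] \sqrt{\dfrac2{\pi m}}\,\dfrac{kJ(m)^2}{E^3}\,L^{-1/2}e^{-mL},&V_0=E,\\[3mm] \sqrt{\dfrac{2m}\pi}\,\dfrac{kV_0J(m)^2}{W^2E^4}\,L^{-3/2}e^{-mL},&V_0>E.\end{cases}\tag{33}$$
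In the last line the relative error is $O(1/L)$, uniformly for $E$ in compact subsets of $(m,V_0)$. For the infinite barrier, $V_0J(m)^2/W^2$ is replaced by $\Phi_E(m)^2$.

The three regimes are joined by the scaling $W=\zeta\sqrt{2m/L}$ at fixed $\zeta$. With $s=m+u/L$, the integral in Eq. (25) reduces to
$$\int_0^\infty\frac{\sqrt u\,e^{-u}}{u+\zeta^2}\,du=\sqrt\pi-\pi|\zeta|e^{\zeta^2}\operatorname{erfc}|\zeta|.$$
For $\zeta>0$ we add the pole term, in which $\kappa L=mL-\zeta^2+o(1)$. For both signs of $\zeta$, the result is the middle line of Eq. (33) multiplied by
$$1+\sqrt\pi\,\zeta\,e^{\zeta^2}\operatorname{erfc}(-\zeta).\tag{34}$$

Finally, compare a general barrier from Sec. III D with the rectangle beneath it and with an arbitrarily high rectangle covering its support. Eq. (29) gives
$$\sin^4\alpha\;T_\infty(L+2d)\ \le\ T[V]\ \le\ \frac{T_{\rm rect}(V_0,L)}{\sin^4\alpha}.\tag{35}$$
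Fix $V_0>E$ and $d$ with $kd<\arctan(\eta/k)$. For large $L$, Eqs. (33) and (35) place $T[V]$ between two positive multiples of $L^{-3}e^{-2mL}$. The two constants do not depend on the shape or the maximum height of $V$.

## IV. Discussion

The resemblance to non-relativistic tunneling reported in Ref. [1] holds for $E-m<V_0<E$. There a wide barrier transmits through the evanescent mode $e^{-\kappa x}$. At $V_0=E$ this mode merges with the branch point of the square root. For higher barriers the branch cut alone carries the transmission, and the decay length stays at the Compton wavelength. A similar saturation is known for the decay of bound states [14].

The positive limit $T_\infty$ is the massive counterpart of the effect seen numerically in Ref. [7]. It differs from Klein tunneling in that it is approached monotonically, without resonances, and is exponentially small in $L$.

The saturation also changes the transmitted wavepacket. By standard scattering theory [15], its outgoing momentum amplitude is the incoming one multiplied by $a_T(k)$. Suppose the energies of the packet lie in a compact subset of $(m,V_0)$. Since $Z(-ik)=1+O(e^{-mL})$, Eqs. (17) and (33) give
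$$a_T(k)=L^{-3/2}e^{-mL}e^{-ikL}\big[c(k)+O(1/L)\big],\qquad c(k)=-i\sqrt{\frac{2m}\pi}\,\frac{kV_0J(m)^2}{W^2E^4}\,\frac{J(ik)}{J(-ik)}.\tag{36}$$
Refer the incoming packet to the entrance face and the outgoing one to the exit face. The normalized outgoing packet then converges in norm as $L\to\infty$. The width-independent delay found by Hartman [16] thus holds here for the entire packet. In the Schrödinger case, by contrast, the factor $e^{-\kappa(E)L}$ pushes the packet towards its highest energies as $L$ grows.

For an infinite barrier, Eq. (30) shows that $|c(k)|$ lies within a factor 2 of $\sqrt{2m/\pi}\,k(E+m)/E^4$. This falls like $k^{-2}$ at relativistic momenta, so among relativistic components a very high barrier favors the slower ones. This is qualitatively in line with the slowed packet found in Ref. [1] for $V_0=20m$.

## V. Conclusions

We have obtained the scattering states and the transmission amplitude of the Salpeter equation for a rectangular barrier, with explicit error bounds in the tunneling regime. The absence of Klein tunneling follows as a strict monotonicity property, and it extends to other shapes through Eq. (29). Barriers higher than the total energy obey a law with no non-relativistic counterpart, and they keep transmitting at infinite height.

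The comparison result requires compact support and $\alpha>0$, so it does not cover slowly varying edges or exponential tails. We have also not treated the transient probability outside the light cone studied in Ref. [1]. The explicit states (19) provide a starting point for that problem.
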